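\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\ord}{ord}

\title{Extremal families for the Kruskal--Katona theorem\\ via positive power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Serra and Vena attached to every family of $k$-sets an integer sequence, its shadow $k$-binomial decomposition. They proved that the sequence is monotone, and deduced that the family is extremal for the Kruskal--Katona theorem if and only if the last term is positive. We give a short, self-contained proof. Their labelled trees, translation invariant identities and process of bins, balls and a wall are replaced by one recursion on power series with nonnegative coefficients. The same recursion yields their bound in terms of hypotenusal numbers, and their theorem that an extremal family becomes a colex segment after $O(\log\log n)$ shadows.
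\end{abstract}

\tableofcontents

\section{Introduction}

The Kruskal--Katona theorem \cite{katona,kruskal} determines how small the shadow of a family of $k$-subsets of $[n]=\{1,\ldots,n\}$ can be. Here the \emph{shadow} $\Delta(S)$ of $S\subseteq\binom{[n]}{k}$ consists of the sets obtained by deleting one element from a member of $S$, and $\Delta^i$ denotes the $i$-th iterate of $\Delta$.

In the \emph{colex order}, $X<Y$ when the largest element of the symmetric difference of $X$ and $Y$ lies in $Y$. Initial segments always refer to this order. We use the standard fact that the shadow of the initial segment ending at $Y$ is the initial segment ending at $Y\setminus\{\min Y\}$.

\begin{theorem}[Kruskal--Katona \cite{katona,kruskal}; F\"uredi--Griggs {\cite[Theorem~2.1]{fg}}]\label{thm:kk}
Let $S\subseteq\binom{[n]}{k}$, and let $I$ be the initial segment of $\binom{[n]}{k}$ with $|I|=|S|$. Then $|\Delta(S)|\ge|\Delta(I)|$. If equality holds, then $|\Delta^i(S)|=|\Delta^i(I)|$ for all $i\ge0$.
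\end{theorem}

The bound is usually written with the \emph{$k$-binomial decomposition} $|S|=\sum_{i=0}^{t}\binom{a_i}{k-i}$, where $a_0>\cdots>a_t\ge k-t\ge1$; then $|\Delta(I)|=\sum_{i=0}^{t}\binom{a_i}{k-i-1}$. A family attaining the bound is called \emph{extremal}.

F\"uredi and Griggs \cite{fg} and M\"ors \cite{mors} found cardinalities for which the initial segment is the only extremal family up to isomorphism, and \cite{fg} asks for a description of all extremal families. Serra and Vena gave a recursive answer in \cite{sv1} and a numerical one in \cite{sv2}. The purpose of this paper is to give a simpler proof of the latter.

\subsection{Summary of the results}

From now on $n\ge k\ge1$ and $S\subseteq\binom{[n]}{k}$ is non-empty. For any integer $b$ we let $\binom bj$ be the coefficient of $x^j$ in $(1+x)^b$, which is $0$ for $j<0$. Following \cite{sv2}, the \emph{shadow $k$-binomial decomposition} of $S$ is the sequence of integers $(\beta_0,\ldots,\beta_{k-1})$ such that
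\begin{equation}\label{eq:beta}
|\Delta^{k-j}(S)|=\binom{\beta_0}{j}+\binom{\beta_1}{j-1}+\cdots+\binom{\beta_{k-1}}{j-k+1},\qquad 1\le j\le k.
\end{equation}
The $j$-th equation determines $\beta_{j-1}$ from the earlier terms, so the sequence exists and is unique. Its terms may be negative. The two main results are Theorems~3 and~13 of \cite{sv2}.

\begin{theorem}[Characterization of extremal families]\label{thm:charac}
The family $S$ is extremal if and only if $\beta_{k-1}\ge1$.
\end{theorem}

\begin{theorem}[Monotonicity]\label{thm:main}
For every $S$, extremal or not, $\beta_0>\beta_1>\cdots>\beta_{k-2}\ge\beta_{k-1}$.
\end{theorem}

The substance lies in Theorem~\ref{thm:main}. Our proof consists of two short lemmas and a change of variable, and it uses no outside result, not even Theorem~\ref{thm:kk}. As in \cite{sv2}, Theorem~\ref{thm:kk} is needed for the ``only if'' part of Theorem~\ref{thm:charac}, and we include a proof of it for completeness.

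We also recover the following results of \cite[Theorems~5, 6 and~9, and Section~6]{sv2}. Write $A\vee B=\{X\cup Y:X\in A,\ Y\in B\}$.

\begin{theorem}[Extension to an extremal family]\label{thm:ext}
For $r\ge0$, the family\footnote{In \cite[Theorem~9]{sv2} the union is printed with $1\le i\le k-1$. The argument there concerns the family defined here.}
\[
S(r)=\bigcup_{i=0}^{k}\ \Delta^i(S)\vee\binom{[n+1,n+r]}{i},
\]
which induces $S$ on $[n]$, is extremal if and only if $r\ge1-\beta_{k-1}$.
\end{theorem}

Let $a[0],a[1],\ldots=1,1,2,6,36,876,\ldots$ be the hypotenusal numbers, recalled in Section~\ref{sec:hyp}, and put $a[-1]=1$.

\begin{theorem}[Hypotenusal numbers]\label{thm:hn}
Let $0\le t\le k-2$, and suppose that $\Delta^t(S)$ is not isomorphic to an initial segment. Then
\[
\beta_{k-2-t+i}-\beta_{k-1-t+i}\ge a[i-1]+1\quad(1\le i<t),\qquad \beta_{k-2}-\beta_{k-1}\ge a[t-1].
\]
If $S$ is extremal, then $(\beta_0,\ldots,\beta_{k-1})$ is the $k$-binomial decomposition of $|S|$. Some extremal families attain equality in all these bounds.
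\end{theorem}

The \emph{depth} of $S$ is the least $t$ for which $\Delta^t(S)$ is isomorphic to an initial segment. It is at most $k-1$.

\begin{theorem}[Bound on the depth]\label{thm:depth}
For $n\ge2$, an extremal family has depth at most $\max\{\log_2\log_2n+4,\,5\}$.
\end{theorem}

We do not treat the algorithmic and enumerative results of \cite{sv2}.

Our starting point is taken from \cite{sv2}: order the minimal missing sets by size, and split the sets containing them into intervals. In \cite{sv2} the intervals are encoded by labelled trees and turned into balls, and one has to show that the resulting process never stops prematurely. Here the weight of the $j$-th group of intervals is divided by $(1-p)^{j-1}$. The quotient is a power series with nonnegative coefficients, and the recursion preserves this property at sight.

There is related work in commutative algebra. Ananyan and Hochster \cite{ah} extend an ideal to many variables and use Macaulay's theorem to approximate it by universal lex ideals (on these, see also Murai and Hibi \cite{mh}). An expansion equivalent to \eqref{eq:walls} below can be read off from their work, and they observed that two quadrics produce Hamilton's numbers. Maclagan and Smith \cite{ms} used ordered decompositions into intervals to prove Gotzmann's regularity theorem without Macaulay's theorem, which is close in spirit to Section~\ref{sec:main}.

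\subsection{Organization of the paper}

Section~\ref{sec:shadow} deduces Theorem~\ref{thm:charac} from Theorem~\ref{thm:main}, which is proved in Section~\ref{sec:main}. Section~\ref{sec:app} contains the proofs of Theorems~\ref{thm:ext}, \ref{thm:hn} and~\ref{thm:depth}. The proof of Theorem~\ref{thm:kk} is in Section~\ref{sec:kk}.

\section{Shadow sequences and proof of Theorem~\ref{thm:charac}}\label{sec:shadow}

Put $f_j=|\Delta^{k-j}(S)|$ for $0\le j\le k$. To treat all the terms alike, set $\gamma_i=\beta_i$ for $i\le k-2$ and $\gamma_{k-1}=\beta_{k-1}-1$. Then \eqref{eq:beta} reads
\begin{equation}\label{eq:gamma}
f_j=1+\sum_{i=0}^{j-1}\binom{\gamma_i}{j-i},\qquad 1\le j\le k.
\end{equation}
We call $\gamma=(\gamma_0,\ldots,\gamma_{k-1})$ the \emph{shadow sequence} of $S$. The sequences $\gamma$ and $(f_1,\ldots,f_k)$ determine each other. Theorem~\ref{thm:main} says that $\gamma$ is strictly decreasing.

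\begin{lemma}\label{lem:colex}
If $c_0>\cdots>c_{k-1}\ge0$, then the initial segment $I$ ending at $\{c_0+1,\ldots,c_{k-1}+1\}$ has shadow sequence $(c_0,\ldots,c_{k-1})$.
\end{lemma}

\begin{proof}
The family $\Delta^{k-j}(I)$ is the initial segment ending at $Y=\{c_0+1,\ldots,c_{j-1}+1\}$. A $j$-set preceding $Y$ consists, for a unique $0\le i<j$, of the $i$ largest elements of $Y$ and $j-i$ elements of $[c_i]$. Counting these sets and $Y$ itself gives \eqref{eq:gamma}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:charac}, assuming Theorem~\ref{thm:main}]
If $\beta_{k-1}\ge1$, then $\gamma_0>\cdots>\gamma_{k-1}\ge0$. By Lemma~\ref{lem:colex}, some initial segment $I$ has the same shadow sequence as $S$. Thus $|S|=|I|$ and $|\Delta(S)|=|\Delta(I)|$, so $S$ is extremal.

Conversely, if $S$ is extremal, then by Theorem~\ref{thm:kk} it has the shadow sequence of an initial segment. Lemma~\ref{lem:colex} gives $\gamma_{k-1}\ge0$, that is, $\beta_{k-1}\ge1$.
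\end{proof}

\section{Monotonicity: proof of Theorem~\ref{thm:main}}\label{sec:main}

We work with formal power series in $p$, and put $q=1-p$. Let $\N[[p]]$ be the set of series with nonnegative integer coefficients. It is closed under division by $q$, because $1/q=1+p+p^2+\cdots$. We write $A\succeq B$ if $A-B\in\N[[p]]$. The \emph{order} $\ord A$ is the least exponent occurring in $A$, with the conventions $\ord0=\infty$ and $p^\infty=0$.

For a family $F$ of subsets of $[n]$, let
\[
\mu(F)=\sum_{X\in F}p^{|X|}q^{n-|X|}.
\]
This is the probability of $F$ when each element is chosen independently with probability $p$. In particular, if $Y\cap Z=\emptyset$, the sets that contain $Y$ and avoid $Z$ have total weight $p^{|Y|}q^{|Z|}$.

\subsection{The hypergraph of a family}

The \emph{edges} of $S$ are the minimal sets of size at most $k$ that lie in no member of $S$. They are non-empty, and none contains another. List them as $e_1,\ldots,e_m$ with $|e_1|\le\cdots\le|e_m|$.

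Let $K$ be the family of subsets of $[n]$ containing no edge. For $j\le k$, the $j$-sets in $K$ are exactly the members of $\Delta^{k-j}(S)$. The complement of $K$ is partitioned by the families
\[
E_j=\{X\subseteq[n]: e_j\subseteq X,\text{ and } e_i\not\subseteq X\text{ for all }i<j\},\qquad 1\le j\le m.
\]

\begin{lemma}\label{lem:positive}
The series $N_j=\mu(E_j)/q^{j-1}$ belongs to $\N[[p]]$ and has order $|e_j|$.
\end{lemma}

\begin{proof}
Sort the sets $X\in E_j$ into classes according to the values $z_i=\min(e_i\setminus X)$, $i<j$. A class consists of all the sets that
\[
\text{contain}\quad Y=e_j\cup\bigcup_{i<j}\{y\in e_i:y<z_i\}\qquad\text{and avoid}\quad Z=\{z_1,\ldots,z_{j-1}\}.
\]
It contributes $p^{|Y|}/q^{\,j-1-|Z|}$ to $N_j$, and this lies in $\N[[p]]$ since $|Z|\le j-1$. We always have $Y\supseteq e_j$, with equality for the class of the set $e_j\in E_j$.
\end{proof}

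\subsection{A recursion on power series}

\begin{lemma}\label{lem:greedy}
Let $N_1,\ldots,N_m\in\N[[p]]$ satisfy $1\le\ord N_1\le\cdots\le\ord N_m$. Then there is a sequence $1\le d_1\le d_2\le\cdots$ in $\N\cup\{\infty\}$, tending to $\infty$, such that
\[
\sum_{j=1}^m q^{j-1}N_j=\sum_{j\ge1}q^{j-1}p^{d_j}.
\]
\end{lemma}

\begin{proof}
Put $N_j=0$ for $j>m$, and define
\begin{equation}\label{eq:rec}
M_1=N_1,\qquad d_j=\ord M_j,\qquad M_{j+1}=\frac{M_j-p^{d_j}}{q}+N_{j+1}.
\end{equation}
By induction, $M_j\succeq N_j\succeq0$. Hence $d_j\le\ord N_j\le\ord N_{j+1}$. Both summands of $M_{j+1}$ therefore have order at least $d_j$, and so $d_{j+1}\ge d_j$. If $j\ge m$ and $M_j\ne0$, the step from $M_j$ to $M_{j+1}$ lowers the coefficient of $p^{d_j}$ by one. Thus $d_j\to\infty$. Finally, \eqref{eq:rec} gives, by induction on $J$,
\[
\sum_{j=1}^{J+1}q^{j-1}N_j=\sum_{j=1}^{J}q^{j-1}p^{d_j}+q^JM_{J+1},
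\]
and the order of the last term tends to $\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the two lemmas, $\mu(K)=1-\sum_{j\ge1}q^{j-1}p^{d_j}$. Let $w_i$ be the number of indices $j$ with $d_j\le i$, so that $0=w_0\le w_1\le\cdots$. The terms with $d_j=i$ are those with $w_{i-1}<j\le w_i$. They form a geometric progression with sum $p^{i-1}(q^{w_{i-1}}-q^{w_i})$. Therefore
\begin{equation}\label{eq:walls}
\mu(K)=1-\sum_{i\ge1}p^{i-1}(q^{w_{i-1}}-q^{w_i})=\sum_{i\ge0}p^iq^{w_{i+1}+1}.
\end{equation}
Substituting $p=x/(1+x)$, so that $q=1/(1+x)$, and multiplying by $(1+x)^n$, we get
\[
\sum_{X\in K}x^{|X|}=\sum_{i\ge0}x^i(1+x)^{n-w_{i+1}-i-1}.
\]
Comparing the coefficients of $x,\ldots,x^k$ with \eqref{eq:gamma} shows that
\begin{equation}\label{eq:formula}
\gamma_i=n-w_{i+1}-i-1,\qquad 0\le i\le k-1.
\end{equation}
Since $(w_i)$ is nondecreasing, $\gamma$ is strictly decreasing.
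\end{proof}

Formula \eqref{eq:formula} has the same form as \cite[Theorem~4]{sv2}, so $w_1,\ldots,w_k$ are the wall positions of that paper.

\section{Applications}\label{sec:app}

\subsection{Extending a family}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
A set $X\subseteq[n+r]$ of size at most $k$ lies in a member of $S(r)$ if and only if $X\cap[n]$ lies in a member of $S$. So, modulo $x^{k+1}$, passing from $S$ to $S(r)$ multiplies $\sum_jf_jx^j$ by $(1+x)^r$. Now \eqref{eq:gamma} says that
\[
\sum_{j=0}^kf_jx^j\equiv x^k+\sum_{i=0}^{k-1}x^i(1+x)^{\gamma_i}\pmod{x^{k+1}}.
\]
Hence every $\gamma_i$ increases by $r$, and Theorem~\ref{thm:charac} applies.
\end{proof}

\begin{remark}
If the Kruskal--Katona inequality is taken as known, this shift gives a second proof of Theorem~\ref{thm:main}, parallel to the use of Macaulay's theorem in \cite{ah}. Suppose that $\gamma_0>\cdots>\gamma_{j-1}$ but $\gamma_j\ge\gamma_{j-1}$. Passing to $S(r)$, we may assume that $\gamma_{j-1}\ge1$. Let $I$ be the initial segment of $(j+1)$-sets ending at $\{\gamma_0+1,\ldots,\gamma_{j-1}+1,\gamma_{j-1}\}$. By Lemma~\ref{lem:colex}, $|I|<f_{j+1}$ and $|\Delta(I)|=f_j$. This last set is the final one with its $j$ largest elements, so every longer initial segment has a larger shadow. Applying Theorem~\ref{thm:kk} to $\Delta^{k-j-1}(S)$ gives $f_j>|\Delta(I)|$, a contradiction.
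\end{remark}

\subsection{Hypotenusal numbers}\label{sec:hyp}

Put $A_1=1/q$ and $A_{l+1}=(A_l-p^{\ord A_l})/q$. The series $A_2,\ldots,A_5$ begin
\[
p+2p^2+3p^3+4p^4,\qquad 2p^2+5p^3+9p^4,\qquad p^2+6p^3+15p^4,\qquad 6p^3+21p^4.
\]
Let $a[i]$ be the number of indices $l$ with $\ord A_l=i$.

These are the classical hypotenusal numbers \cite{lucas,sh}. Indeed, put $h[i]=1+a[0]+\cdots+a[i-1]$. Lemma~\ref{lem:greedy} with $m=1$ and $N_1=p/q$, summed as in \eqref{eq:walls}, gives $1-p/q=\sum_{i\ge0}p^iq^{h[i+1]}$. The coefficient of $p^r$ yields $h[r]=2+\sum_{i=1}^{r-1}(-1)^{i+1}\binom{h[r-i]}{i+1}$. This is the recurrence defining Hamilton's numbers, whose differences are the hypotenusal numbers.

Each $A_l$ is a member of $\N[[p]]$ divided by $q$, so its coefficients are nondecreasing. If the first $A_l$ of order $i$ begins with $cp^i+c'p^{i+1}$, then $c=a[i]$ and $c'\ge c$. The next $c$ steps add $c-1,c-2,\ldots,0$ to $c'$, so
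\[
a[i+1]=c'+\binom c2\ge\frac{a[i](a[i]+1)}{2}.
\]
Thus $(a[i])$ is nondecreasing and $a[4]=21+15=36$. Since $a[i+1]/2\ge(a[i]/2)^2$, we obtain
\begin{equation}\label{eq:growth}
a[i]\ge2^{2^{i-2}+1}\qquad(i\ge4).
\end{equation}

\subsection{Depth of a family}

Call the edge $e_j$ \emph{regular} if the sets $e_i\setminus e_j$, $i<j$, are $j-1$ distinct singletons. The next lemma plays the role of the recognition criterion for initial segments in \cite[Section~4]{sv2}.

\begin{lemma}\label{lem:regular}
Let $1\le s\le k$. If all edges of size at most $s$ are regular, then $\Delta^{k-s}(S)$ is isomorphic to an initial segment.
\end{lemma}

\begin{proof}
Let these edges be $e_1,\ldots,e_r$; the case $r=0$ is trivial. For $i<r$ write $e_i\setminus e_r=\{u_i\}$ and $V_i=e_i\cap e_r$, and put $V_0=\emptyset$. If $i<j<r$, then $u_i\notin e_j$, so $e_i\setminus e_j=\{u_i\}$ and $V_i\subseteq V_j$. Choose $u_r\in e_r\setminus V_{r-1}$ and put $V_r=e_r\setminus\{u_r\}$. Now $e_i=V_i\cup\{u_i\}$ for all $i\le r$, where $V_1\subseteq\cdots\subseteq V_r$ and the $u_i$ are distinct elements outside $V_r$. Relabel $[n]$ so that, in decreasing order, it begins with
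\[
V_1,\ u_1,\ V_2\setminus V_1,\ u_2,\ \ldots,\ V_r\setminus V_{r-1},\ u_r.
\]
Let $X<Y$ be $s$-sets with $e_i\subseteq X$, and let $y\in Y\setminus X$ be the largest element in which they differ. If $y<u_i$, then $e_i\subseteq Y$. Otherwise, as $y\notin e_i$, we have $y=u_h$ for some $h<i$. The set $V_h\subseteq X$ lies above $y$, so $e_h\subseteq Y$. Hence the $s$-sets containing an edge form a final segment.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hn}]
Let $e_j$ be the first edge that is not regular, and let $d=|e_j|$. By Lemma~\ref{lem:regular}, it exists and $d\le k-t$. For every $h$,
\[
\mu(E_h)=p^{|e_h|}\,\mu\bigl(\{X:e_i\setminus e_h\not\subseteq X\text{ for all }i<h\}\bigr).
\]
For $h<j$ the last factor is $q^{h-1}$, so $N_h=p^{|e_h|}$. For $h=j$ it begins with $1-cp$, where $c<j-1$ is the number of distinct singletons among the sets $e_i\setminus e_j$. Together with Lemma~\ref{lem:positive}, this gives $N_j\succeq p^d+p^{d+1}$. From \eqref{eq:rec} we get $M_j=N_j$, $d_j=d$ and $M_{j+1}\succeq p^{d+1}A_1$.

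Suppose that $M_h\succeq p^{d+1}A_l$ for some $h$ and $l$. By \eqref{eq:rec} there are two possibilities:
\begin{itemize}
\item $d_h<d+1+\ord A_l$, and then $M_{h+1}\succeq M_h-p^{d_h}\succeq p^{d+1}A_l$;
\item $d_h=d+1+\ord A_l$, and then $M_{h+1}\succeq p^{d+1}A_{l+1}$.
\end{itemize}
Since $d_h\to\infty$, the second case occurs for $l=1,2,\ldots$ in turn. So for every $i\ge0$ the value $d+i$ occurs at least $a[i-1]$ times in $(d_h)$; for $i=0$ this is because $d_j=d$. As $d\le k-t$ and $(a[i])$ is nondecreasing,
\begin{equation}\label{eq:gaps}
w_{k-t+i}-w_{k-t+i-1}\ge a[i-1]\qquad(i\ge0).
\end{equation}
By \eqref{eq:formula}, these are the claimed bounds. In particular $\beta_0>\cdots>\beta_{k-1}$. If $S$ is extremal, then also $\beta_{k-1}\ge1$, so \eqref{eq:beta} with $j=k$ is the $k$-binomial decomposition of $|S|$.

For equality, let $k\ge3$ and $n\ge k+2$, and let $S$ consist of the $k$-sets containing neither $\{1,2\}$ nor $\{3,4\}$. Then $N_1=p^2$, $N_2=p^2+p^3$ and $M_{l+2}=p^3A_l$ for $l\ge1$. So \eqref{eq:gaps} is an equality for $t=k-2$ and all $i\ge1$. The graph $\Delta^{k-2}(S)$ is complete except for two disjoint pairs, so it is not isomorphic to an initial segment. The $w_i$ do not depend on $n$, so $S$ is extremal for large $n$, by \eqref{eq:formula} and Theorem~\ref{thm:charac}.
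\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
Suppose that the depth $D$ is at least $6$. Theorem~\ref{thm:charac} and \eqref{eq:formula} give $w_k\le n-k$. By \eqref{eq:growth}, and \eqref{eq:gaps} with $i=t=D-1$,
\[
2^{2^{D-4}}\le a[D-2]\le w_k\le n.\qedhere
\]
\end{proof}

\section{The theorems of Kruskal--Katona and F\"uredi--Griggs}\label{sec:kk}

We use the well-known method of compressing along one coordinate (see \cite{bollobas} for compression arguments), and keep track of equality. No novelty is claimed for this section. Other proofs of both assertions are in \cite{fg,sv1}.

\begin{proof}[Proof of Theorem~\ref{thm:kk}]
We use induction on $n$ and, for fixed $n$ and $k$, on the sum of the colex positions of the members of $S$. We may assume that $k\ge2$ and $S\ne I$.

Fix $v\in[n]$, and put $A=\{X\in S:v\notin X\}$ and $B=\{X\setminus\{v\}:v\in X\in S\}$. Let $A'$ and $B'$ be the corresponding initial segments of the same sizes on $[n]\setminus\{v\}$. Put $S'=A'\cup(B'\vee\{\{v\}\})$, $C=\Delta(A)\cup B$ and $C'=\Delta(A')\cup B'$. Counting separately the sets without and with $v$, we have
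\begin{equation}\label{eq:split}
|\Delta^i(S)|=|\Delta^{i-1}(C)|+|\Delta^i(B)|\qquad(i\ge1),
\end{equation}
and likewise for $S'$. Initial segments are nested, so $C'$ equals $\Delta(A')$ or $B'$. By induction, $|C|\ge|C'|$ and $|\Delta(B)|\ge|\Delta(B')|$. Hence $|\Delta(S)|\ge|\Delta(S')|$.

Suppose that equality holds. Then $B$ is extremal and $|C|=|C'|$. If $C'=B'$, this forces $C=B$. If $C'=\Delta(A')$, it forces $C=\Delta(A)$, with $A$ extremal. In both cases, induction and \eqref{eq:split} give $|\Delta^i(S)|=|\Delta^i(S')|$ for all $i$. So if $S'\ne S$ for some $v$, both assertions follow from the induction hypothesis for $S'$.

Assume now that $S'=S$ for every $v$. Then a non-member of $S$ that precedes a member must differ from it at every $v$, so the two sets are complementary. This applies to the first non-member $X$ and the last member $Y$, and it leaves no room for a set strictly between them. Thus $n=2k$, $n\in Y$, and $X$ is the last $k$-subset of $[n-1]$. It follows that $I=\binom{[n-1]}{k}$ and $S=(I\setminus\{X\})\cup\{Y\}$. Each set in $\Delta(I)$ lies in $k\ge2$ members of $I$, so $\Delta(I)\subseteq\Delta(S)$. As $\Delta(S)$ also has a member containing $n$, we get $|\Delta(S)|>|\Delta(I)|$.
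\end{proof}

\end{document}
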